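\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,tikz}

\def\fA{\mathfrak{A}}
\def\sA{\mathsf{A}}
\def\sT{\mathsf{T}}
\def\sX{\mathsf{X}}
\def\BZ{\mathbb{Z}}
\def\Tam{\operatorname{Tam}}
\def\Hom{\operatorname{Hom}}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Semi-Ptolemy diagrams and extension closed subcategories]
{Semi-Ptolemy diagrams and extension closed subcategories in Dynkin type $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the extension closed subcategories of representations of the
linearly oriented quiver of type $A_n$, a problem left open by Krause
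and Stoye. These subcategories are encoded by one-sided Ptolemy
diagrams, which we show are glued from Tamari intervals along
non-crossing partitions. This yields an explicit formula, a cubic
equation for the generating function, and the growth rate $32/3$. We
also count the extension closed subcategories of a tube, and their
orbits under Auslander-Reiten translation.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field and let $\sA_n$ be the category of finite dimensional
representations of the quiver $1\leftarrow2\leftarrow\cdots\leftarrow n$.
Subcategories are always full and closed under isomorphisms, finite
direct sums and direct summands. The following families of
subcategories of $\sA_n$ have well known combinatorial descriptions:
\begin{enumerate}
\item Serre subcategories, given by subsets of $\{1,\dots,n\}$,
\item wide subcategories, given by non-crossing partitions of
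  $\{0,\dots,n\}$,
\item torsion classes, given by the elements of a Tamari lattice.
\end{enumerate}
See Ingalls and Thomas \cite{IT} and Thomas \cite{Thomas}.

All of these are closed under extensions. Let $e_n$ be the number of
subcategories of $\sA_n$ which are closed under extensions, with no
further condition imposed. Krause and Stoye \cite[sec.\ 3]{KS} counted
the subcategories of $\sA_n$ for each combination of closure under
subobjects, quotients, kernels, cokernels and extensions. Up to
duality, two cases were left without a formula, and $e_n$ is one of
them. Mazorchuk \cite{M} then found a system of recurrences in two
indices which computes $e_n$, and showed that the exponential growth
rate lies between $9$ and approximately $12.75$. In this paper we find
a formula for $e_n$ and its exact asymptotic behaviour.

Our method is the one by which Holm, J\o rgensen and Rubey \cite{HJR1}
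counted torsion pairs in the cluster category of type $A_n$. They
express closure under extensions as the Ptolemy condition on crossing
diagonals, decompose each Ptolemy diagram uniquely into cells starting
from a base edge, and apply Lagrange inversion to the resulting
equation. In $\sA_n$, a crossing gives an extension in one direction
only, so it forces just two sides of the quadrilateral it spans. We
call the resulting sets of arcs \emph{semi-Ptolemy diagrams}; see
Figure \ref{fig:condition} and Definition \ref{def:diagram}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
  \draw (-0.6,0) -- (6.6,0);
  \foreach \x/\l in {0/a,2/b,4/c,6/d}
    {\fill (\x,0) circle (2pt); \node at (\x,-0.4) {$\l$};}
  \draw[thick] (0,0) to[bend left=55] (4,0);
  \draw[thick] (2,0) to[bend left=55] (6,0);
  \draw[thick,dotted] (0,0) to[bend left=70] (6,0);
  \draw[thick,dotted] (2,0) to[bend left=40] (4,0);
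\end{tikzpicture}
\caption{The solid arcs force the dotted ones}
\label{fig:condition}
\end{figure}

The cells in \cite{HJR1} are empty cells and cliques. Our cells are
more varied: they turn out to be the intervals of the Tamari lattices
$\Tam_k$, where $\Tam_k$ has $\frac1{k+1}\binom{2k}k$ elements. The
method also applies to the tube $\sT_n$, that is, the category of
finite dimensional nilpotent representations of the oriented cycle with
$n$ vertices.

{\bf Theorem A. }{\em
\begin{enumerate}
\item Extension closed subcategories of $\sA_n$ correspond bijectively
  to semi-Ptolemy diagrams on $\{0,\dots,n\}$, and those of $\sT_n$ to
  $n$-periodic semi-Ptolemy diagrams on $\BZ$.
\item Semi-Ptolemy diagrams on $\{0,\dots,n\}$ correspond bijectively
  to non-crossing partitions of $\{0,\dots,n\}$ in which each block $B$
  is equipped with an interval of $\Tam_{|B|-1}$.
\end{enumerate}}

For $\sA_n$, part (i) is the criterion stated in \cite[sec.\ 3]{KS}; we
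include a short proof which covers tubes as well. Part (ii), together
with Chapoton's enumeration of Tamari intervals \cite{C}, leads to our
main result.

{\bf Theorem B. }{\em For $n\geq1$, the number of extension closed
subcategories of $\sA_n$ is
\[
  e_n=\frac1{n+1}\sum_{k=0}^{n}3^k
  \left[\binom{n+1}{k}-\binom{n+1}{k-1}\right]\binom{2n-1}{n-k}.
\]
With $e_0=1$, the series $E=1+\sum_{n\geq0}e_nz^{n+1}$ satisfies
\[
  E^3-E^2+z(8E^2-36E+27)+16z^2E=0,
\]
and
\[
  e_n\sim\frac{72}{25\sqrt{5\pi}}\;n^{-5/2}\left(\frac{32}3\right)^n.
\]}

For $n=1,\dots,8$ the formula gives
\[
  2,\ 7,\ 34,\ 199,\ 1308,\ 9300,\ 69978,\ 549559,
\]
in agreement with the computed values in \cite{KS} and \cite{M}. This
is sequence A393920 in the Online Encyclopedia of Integer Sequences. We
also obtain a formula for the number of convex topologies on a finite
chain, which Clark and Richmond \cite{CR} studied algorithmically; see
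Remark \ref{rmk:topologies}.

{\bf Theorem C. }{\em Let $c_n$ be the number of extension closed
subcategories of $\sT_n$, and let $u$ be the power series in $z$ defined
by $u=z(1+u)^2(1+3u)$. Then
\[
  \sum_{n\geq1}c_nz^n=\frac{u(2+2u+3u^2+u^3)}{(1-u)(1+2u)(1-u-u^2)}
\]
and
\[
  c_n\sim\frac{1056}{125\sqrt{5\pi}}\;n^{-3/2}\left(\frac{32}3\right)^n.
\]
The number of orbits under Auslander-Reiten translation is
$\frac1n\sum_{d\mid n}\phi(n/d)c_d$, where $\phi$ is Euler's totient.}

The sequence $c_n$ begins $2,12,95,816,7297,66933$, and the numbers of
orbits begin $2,7,33,208,1461,11176$. We know of no earlier count of
these subcategories.

The closest structural work is that of Enomoto and Sakai \cite{ES}.
They showed that the subcategories closed under images and extensions
are the intersections of a torsion class with a torsion-free class, and
over hereditary algebras they classified the functorially finite ones
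by twin rigid modules. Propositions \ref{pro:equivalent} and
\ref{pro:connected} below are combinatorial counterparts of these
results, although we do not use them. Sorting subcategories by a
non-crossing partition is the device used in \cite[sec.\ 4]{KS} for two
other counting problems, and cutting periodic diagrams into finite
pieces is borrowed from \cite{HJR2}. We do not treat the other
orientations of $A_n$, nor the second open case of \cite{KS}, that of
cokernel closed subcategories, for which see Mazorchuk and Xu \cite{MX}.

\section{Characterizing extension closed subcategories combinatorially}

We treat $\sA_n$ and $\sT_n$ together. Let $V=\{0,\dots,n\}$ in the
first case and $V=\BZ$ in the second. An \emph{arc} is a pair $(i,j)$
of elements of $V$ with $i<j$. When $V=\BZ$, every set of arcs is
assumed to be invariant under adding $n$ to both ends, and every
function $f$ on $V$ is assumed to satisfy $f(j+n)=f(j)+n$.

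The arc $(i,j)$ represents the uniserial object whose composition
factors, from socle to top, are the simple objects at $i+1,\dots,j$,
read modulo $n$ in the case of $\sT_n$. All indecomposable objects
arise in this way, so subcategories correspond to sets of arcs. The
quotients of $(i,j)$ are obtained by increasing $i$, and its subobjects
by decreasing $j$. Hence
\begin{equation}\label{equ:Hom}
  \Hom\big((a,b),(c,d)\big)\neq0\iff a\leq c<b\leq d,
\end{equation}
where for $\sT_n$ the inequalities are required for some translate of
$(c,d)$ by a multiple of $n$. We say that $(a,c)$ and $(b,d)$
\emph{overlap} if $a<b\leq c<d$. There is then an exact sequence
\begin{equation}\label{equ:Ext}
  0\to(a,c)\to(a,d)\oplus(b,c)\to(b,d)\to0,
\end{equation}
in which $(b,c)$ is zero if $b=c$.

\begin{Definition}\label{def:diagram}
A set of arcs $\fA$ is a \emph{semi-Ptolemy diagram}, or simply a
\emph{diagram}, if it satisfies the following condition. Whenever
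$(a,c),(b,d)\in\fA$ with $a<b\leq c<d$, we have $(a,d)\in\fA$, and if
$b<c$ we also have $(b,c)\in\fA$.
\end{Definition}

The condition depends only on the order of the vertices, so we can
speak of diagrams on any finite chain.

\begin{Definition}
A \emph{left bracketing} of $V$ is a function
$\lambda:V\to V\cup\{-\infty\}$ with $\lambda(j)\leq j$ such that
\[
  \lambda(j)\leq i\leq j\implies\lambda(j)\leq\lambda(i).
\]
A \emph{right bracketing} is a function $\rho:V\to V\cup\{\infty\}$
with $\rho(i)\geq i$ such that
\[
  i\leq j\leq\rho(i)\implies\rho(j)\leq\rho(i).
\]
Infinite values are permitted only for $V=\BZ$. We put
\[
  \fA(\lambda,\rho)=\{\,(i,j)\mid\lambda(j)\leq i<j\leq\rho(i)\,\}.
\]
\end{Definition}

By Huang and Tamari \cite{HT}, the left bracketings of a chain with $k$
elements, ordered pointwise, form the Tamari lattice $\Tam_k$. An
\emph{interval} of $\Tam_k$ is thus a pair $\lambda\leq\mu$ of left
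bracketings. For a set of arcs $\fA$ we define
\begin{align*}
  \lambda_\fA(j)&=\inf\big(\{j\}\cup\{\,i\mid(i,j)\in\fA\,\}\big),\\
  \rho_\fA(i)&=\sup\big(\{i\}\cup\{\,j\mid(i,j)\in\fA\,\}\big).
\end{align*}

\begin{Proposition}\label{pro:equivalent}
Let $\sX$ be a subcategory of $\sA_n$ or $\sT_n$, and let $\fA$ be its
set of arcs. The following statements are equivalent.
\begin{enumerate}
\item $\sX$ is closed under extensions.
\item $\fA$ is a semi-Ptolemy diagram.
\item $\lambda_\fA$ and $\rho_\fA$ are bracketings and
  $\fA=\fA(\lambda_\fA,\rho_\fA)$.
\item $\fA=\fA(\lambda,\rho)$ for some left bracketing $\lambda$ and
  right bracketing $\rho$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i)$\Rightarrow$(ii) follows from \eqref{equ:Ext}, and
(iii)$\Rightarrow$(iv) is trivial.

(ii)$\Rightarrow$(iii): Write $\lambda=\lambda_\fA$ and $\rho=\rho_\fA$.
Suppose that $\lambda(j)\leq i<j$ but $\lambda(i)<\lambda(j)$. Then
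$\fA$ contains $(\lambda(j),j)$ and an arc $(a,i)$ with $a<\lambda(j)$.
These overlap, so $(a,j)\in\fA$, contrary to the definition of
$\lambda(j)$. Thus $\lambda$ is a left bracketing, and by symmetry
$\rho$ is a right bracketing.

Clearly $\fA\subseteq\fA(\lambda,\rho)$. If
$\lambda(j)\leq i<j\leq\rho(i)$, then $\fA$ contains arcs $(a,j)$ and
$(i,d)$ with $a\leq i$ and $j\leq d$. Either one of them equals
$(i,j)$, or they overlap and force $(i,j)\in\fA$.

(iv)$\Rightarrow$(i): Consider the arcs $y_j=(\lambda(j)-1,j)$, for
those $j$ with $\lambda(j)-1\in V$. We claim that $(a,b)$ has a
non-zero morphism to some $y_j$ if and only if $a<\lambda(b)$. Indeed,
by \eqref{equ:Hom} such a morphism exists if and only if
$a<\lambda(j)\leq b\leq j$ for some $j$. These inequalities imply
$a<\lambda(j)\leq\lambda(b)$, and if $a<\lambda(b)$ they hold for $j=b$.

Symmetrically, $(a,b)$ receives a non-zero morphism from one of the
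arcs $x_i=(i,\rho(i)+1)$ if and only if $\rho(a)<b$. So $\sX$ consists
of the objects $m$ with $\Hom(x_i,m)=0=\Hom(m,y_j)$ for all $i$ and
$j$. These conditions are preserved by extensions.
\end{proof}

This proves Theorem A(i). We now regard a diagram as a graph with
vertex set $V$. Its \emph{components} are the vertex sets of the
connected components, so an isolated vertex is a component. Recall that
a partition of $V$ is \emph{non-crossing} if there are no $p<q<p'<q'$
with $p,p'$ in one block and $q,q'$ in another.

\begin{Proposition}\label{pro:decomposition}
The components of a diagram form a non-crossing partition of $V$.
Conversely, placing a connected diagram on each block of a non-crossing
partition, periodically if $V=\BZ$, produces a diagram. If $V=\BZ$,
there is at most one infinite component, and such a component is
invariant under translation by $n$.
\end{Proposition}

\begin{proof}
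Overlapping arcs $(a,c)$ and $(b,d)$ of a diagram belong to the same
component, because $(a,d)$ is in the diagram. Suppose that
$p<q<p'<q'$, with $p,p'$ in a component $B$ and $q,q'$ in a different
component $B'$. A path from $q$ to $q'$ contains an arc $(b,d)$ with
exactly one end between $p$ and $p'$. Then exactly one of $p,p'$ lies
between $b$ and $d$, so a path from $p$ to $p'$ contains an arc with
exactly one end between $b$ and $d$. We have found overlapping arcs in
$B$ and $B'$, which is a contradiction.

The converse holds because arcs in different blocks of a non-crossing
partition never overlap.

Finally, an infinite component $B$ contains two vertices which are
congruent modulo $n$. Hence $B=B+kn$ for some $k>0$, and $B$ is
unbounded in both directions. Two disjoint sets with this property
cross. So $B$ is unique, and in particular $B=B+n$.
\end{proof}

It remains to describe the connected diagrams.

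\begin{Lemma}\label{lem:closed}
Let $\fA$ be a diagram and let $i\leq j$ be vertices.
\begin{enumerate}
\item If $\lambda_\fA(j)=i$ and $\rho_\fA(i)=j$, then no arc of $\fA$
  joins a vertex in $[i,j]$ to a vertex outside $[i,j]$.
\item If $i$ and $j$ are the least and greatest vertices of a
  component, then $\lambda_\fA(j)=i$ and $\rho_\fA(i)=j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Since $\lambda_\fA$ and $\rho_\fA$ are bracketings, each
$v\in[i,j]$ has $\lambda_\fA(v)\geq i$ and $\rho_\fA(v)\leq j$.

(ii) Let $B$ be the component and put $j'=\rho_\fA(i)\in B$. No arc
leaves $B\cap[i,j']$ to the left, by the choice of $i$. None leaves it
to the right, since $\rho_\fA$ is a right bracketing. Hence $j'=j$. So
$i=j$ or $(i,j)\in\fA$, and in both cases $\lambda_\fA(j)=i$.
\end{proof}

Put $V'=\{0,\dots,n-1\}$ if $V=\{0,\dots,n\}$, and $V'=\BZ$ if $V=\BZ$.

\begin{Proposition}\label{pro:connected}
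Connected diagrams $\fA$ on $V$ correspond bijectively to pairs
$\lambda\leq\mu$ of left bracketings of $V'$ such that $\mu$ has only
finite values and, if $V=\BZ$, the function $\lambda$ takes the value
$-\infty$. The correspondence is given for $j\in V'$ by
\[
  \lambda(j)=\lambda_\fA(j),\qquad
  \mu(j)=\max\{\,i\leq j\mid\rho_\fA(i)>j\,\}.
\]
\end{Proposition}

\begin{proof}
Call a pair $(\lambda,\rho)$, consisting of a left and a right
bracketing of $V$, \emph{taut} if the following conditions hold.
\begin{enumerate}
\item[(T1)] $\rho(\lambda(j))>j$ for each $j\in V'$ with $\lambda(j)$
  finite.
\item[(T2)] If $V$ is finite, then $\lambda(n)=0$ and $\rho(0)=n$. If
  $V=\BZ$, then $\lambda$ takes the value $-\infty$ and $\rho$ takes
  the value $\infty$.
\end{enumerate}

Step 1: The map $\fA\mapsto(\lambda_\fA,\rho_\fA)$ is a bijection from
connected diagrams to taut pairs.

The map is injective by Proposition \ref{pro:equivalent}. Let $\fA$ be
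connected. If $j\in V'$ and $i=\lambda_\fA(j)$ is finite, then
$\rho_\fA(i)\geq j$, and equality would disconnect $\fA$ by Lemma
\ref{lem:closed}(i). This gives (T1). For finite $V$, condition (T2) is
Lemma \ref{lem:closed}(ii). For $V=\BZ$, a longest arc $(i,j)$ would
satisfy the hypothesis of Lemma \ref{lem:closed}(i). So the arcs have
unbounded length, and (T2) follows by periodicity.

Conversely, let $(\lambda,\rho)$ be taut. Then $\fA=\fA(\lambda,\rho)$
is a diagram by Proposition \ref{pro:equivalent}. If $\lambda(j)$ is
finite, then $\rho(\lambda(j))\geq j$ by (T1) and (T2), so
$\lambda_\fA(j)=\lambda(j)$. If $j=\rho(i)$ is finite, then
$\lambda(j)\leq i$. Otherwise $j\in V'$ by (T2), and
$i<\lambda(j)\leq\rho(i)$ gives $\rho(\lambda(j))\leq j$, contrary to
(T1). So $\rho_\fA(i)=\rho(i)$. If $\lambda(j)=-\infty$, then (T2)
provides arbitrarily small $i$ with $\rho(i)=\infty$, whence
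$\lambda_\fA(j)=-\infty$. The case $\rho(i)=\infty$ is symmetric. Thus
$(\lambda_\fA,\rho_\fA)=(\lambda,\rho)$.

Suppose that $\fA$ is disconnected. By Proposition
\ref{pro:decomposition} it has a finite component. Choose one, $B$,
whose least and greatest vertices $i$ and $j$ are as close as possible.
The partition is non-crossing, so $B=[i,j]$. By Lemma
\ref{lem:closed}(ii) we have $\lambda(j)=i$ and $\rho(i)=j$. Now (T1)
forces $j\notin V'$, so $V$ is finite, $j=n$ and $i=\lambda(n)=0$. Hence
$B=V$, a contradiction.

Step 2: Right bracketings $\rho$ of $V$ as in (T2) correspond
bijectively to finite valued left bracketings $\mu$ of $V'$.

We use the formulae
\begin{equation}\label{equ:convert}
\begin{aligned}
  \mu(j)&=\max\{\,i\leq j\mid\rho(i)>j\,\},\\
  \rho(i)&=\min\{\,j\in V'\mid\mu(j)<i\leq j\,\},
\end{aligned}
\end{equation}
where the minimum of the empty set is $n$ if $V$ is finite and $\infty$
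if $V=\BZ$.

Given $\rho$, define $\mu$ by the first formula; the maximum exists by
(T2). If $i\leq j<\rho(i)$, then $\mu(j)\geq i$. Applying this with $i$
a value of $\mu$ shows that $\mu$ is a left bracketing. If
$j=\rho(i)\in V'$, then $\rho(i')\leq j$ for all $i'\in[i,j]$, so
$\mu(j)<i$. Hence the second formula holds.

Given $\mu$, define $\rho$ by the second formula. If
$i\leq i'\leq j=\rho(i)$ and $j\in V'$, then $\mu(j)<i'$, so
$\rho(i')\leq j$. Thus $\rho$ is a right bracketing. For
$i\leq j\in V'$, we have $\rho(i)>j$ if and only if $\mu\geq i$ on
$[i,j]$. This holds for $i=\mu(j)$ and fails for $i>\mu(j)$, so the
first formula holds. If $V$ is finite, then $\rho(0)=n$. If $V=\BZ$,
choose $j$ with $j-\mu(j)$ maximal and put $i=\mu(j)$. No $j'\geq i$
has $\mu(j')<i$, so $\rho(i)=\infty$.

Step 3: Under \eqref{equ:convert}, condition (T1) is equivalent to
$\lambda\leq\mu$ on $V'$.

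The first formula shows that (T1) implies $\lambda\leq\mu$. Suppose
that (T1) fails at $j$. Put $i=\lambda(j)$ and $j'=\rho(i)\in[i,j]$.
Then $\mu(j')<i\leq\lambda(j')$, so $\lambda\leq\mu$ fails.

To finish, note that for finite $V$, restriction identifies left
bracketings of $V$ having $\lambda(n)=0$ with arbitrary left
bracketings of $V'$.
\end{proof}

\begin{Remark}\label{rmk:A}
In particular, connected diagrams on $k+1$ vertices correspond to
intervals of $\Tam_k$. This also holds for $k=0$, where there is one
object of each kind. Together with Proposition
\ref{pro:decomposition}, this proves Theorem A(ii).
\end{Remark}

\section{Counting semi-Ptolemy diagrams}

We first count diagrams on a finite chain and then periodic diagrams.
The one enumerative result we import is Chapoton's theorem \cite{C}:
for $k\geq1$, the number of intervals of $\Tam_k$ is
\[
  t_k=\frac{2}{k(k+1)}\binom{4k+1}{k-1}.
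\]
Put $t_0=1$ and $T(w)=\sum_{k\geq0}t_kw^k$.

We use Lagrange inversion in the following form. If $u=z\varphi(u)$
with $\varphi(0)\neq0$, then
$[z^N]f(u)=\frac1N[u^{N-1}]f'(u)\varphi(u)^N$ for $N\geq1$. For
$\varphi(u)=(1+u)^4$ and $f(u)=(1+u)^2(1-u)$, the right hand side is
\[
  \frac1N\left[\binom{4N+1}{N-1}-3\binom{4N+1}{N-2}\right]=t_N.
\]
So Chapoton's theorem amounts to the known parametrization
\begin{equation}\label{equ:T}
  T(w)=(1+u)^2(1-u),\qquad w=\frac{u}{(1+u)^4}.
\end{equation}

\subsection{Diagrams on a finite chain}

By Theorem A(i), the series $E(z)$ of Theorem B counts diagrams by their
number of vertices, the constant term standing for the empty chain.

Consider a diagram on a non-empty chain, and let $b_1<\cdots<b_k$ be the
component of the first vertex. This component plays the role of the
cell at the base edge in \cite{HJR1}. By Remark \ref{rmk:A} it carries
one of $t_{k-1}$ connected diagrams. The other vertices fall into $k$
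possibly empty gaps, one after each $b_i$. By Proposition
\ref{pro:decomposition}, no arc leaves a gap, and the gaps carry
arbitrary diagrams, independently of each other. Therefore
\begin{equation}\label{equ:E}
  E=1+\sum_{k\geq1}t_{k-1}(zE)^k=1+zE\,T(zE).
\end{equation}
This is an instance of Speicher's relation between moments and free
cumulants \cite{S}.

Put $w=zE$ and define $u$ by \eqref{equ:T}. Then \eqref{equ:E} reads
$E=1+u(1-u)/(1+u)^2$, and $z=w/E$. That is,
\begin{equation}\label{equ:param}
  E=\frac{1+3u}{(1+u)^2},\qquad z=\frac{u}{(1+u)^2(1+3u)}.
\end{equation}
So $u$ is the series in Theorem C. Substituting \eqref{equ:param}
verifies the cubic equation in Theorem B. Since
$dE/du=(1-3u)/(1+u)^3$, Lagrange inversion gives
\[
  e_n=\frac1{n+1}[u^n]\,(1-3u)(1+3u)^{n+1}(1+u)^{2n-1}.
\]
The coefficient of $u^k$ in $(1-3u)(1+3u)^{n+1}$ is
$3^k\big[\binom{n+1}k-\binom{n+1}{k-1}\big]$, and the formula in
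Theorem B follows.

For the asymptotics, let $\varphi(u)=(1+u)^2(1+3u)$. This polynomial has
positive coefficients, and $\varphi(u)=u\varphi'(u)$ has the positive
root $u=1/3$, where $\varphi=32/9$ and $\varphi''=20$. By the singular
inversion theorem \cite[thm.\ VI.6]{FS}, the series $u$ has the unique
dominant singularity $z=3/32$, continues analytically to a
$\Delta$-domain, and satisfies
\[
  u=\frac13-\frac4{3\sqrt5}\sqrt{1-\frac{32z}3}
   +O\Big(1-\frac{32z}3\Big)
\]
there. Moreover, $|u|\leq1/3$ for $|z|\leq3/32$. So if $f$ is a rational
function without poles in $|u|\leq1/3$, and $f'(1/3)\neq0$, then
singularity analysis gives
\begin{equation}\label{equ:transfer}
  [z^n]f(u)\sim\frac{2f'(1/3)}{3\sqrt{5\pi}}\;n^{-3/2}
  \left(\frac{32}3\right)^n.
\end{equation}
From \eqref{equ:param} we obtain
\begin{equation}\label{equ:dz}
  \frac{dz}{du}=\frac{(1-3u)(1+2u)}{(1+u)^3(1+3u)^2},
  \qquad
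  \frac{dE}{dz}=\frac{(1+3u)^2}{1+2u}.
\end{equation}
The last function has derivative $108/25$ at $u=1/3$, and its
coefficient of $z^n$ is $(n+1)e_n$. Hence \eqref{equ:transfer}
completes the proof of Theorem B.

\begin{Remark}\label{rmk:topologies}
A \emph{slot} is a pair $\{v,v+1\}$ of vertices. Call it \emph{free} in
a diagram if the diagram has no arc $(i,j)$ with $i\leq v<j$. Cutting at
all free slots shows that $E=1/(1-P)$, where $P$ counts diagrams on
non-empty chains with no free slot. If $j=\rho_\fA(0)<n$, then
$\{j,j+1\}$ is free. So for $n\geq1$, a diagram on $\{0,\dots,n\}$ has
no free slot if and only if it contains $(0,n)$.

Mazorchuk \cite{M} observed that these diagrams are counted by the
number $p_n$ of \emph{convex topologies} on $\{1,\dots,n\}$, that is,
topologies with a basis of intervals. The arc $(i,j)$ stands for the
open set $\{i+1,\dots,j\}$. By \eqref{equ:param} we have
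$P=u(1-u)/(1+3u)$, with derivative $(1-3u)(1+u)/(1+3u)^2$. Lagrange
inversion now gives
\[
  p_n=\frac1{n+1}\sum_{k=0}^n3^k
  \left[\binom{n-1}k-\binom{n-1}{k-1}\right]\binom{2n+3}{n-k}
\]
for $n\geq1$. The first values are $1,4,21,129$.
\end{Remark}

\subsection{Periodic diagrams}

We will apply the following principle several times. Let $Z(z)$ be the
generating function of a class of structures on finite non-empty chains.
Consider the ways of cutting $\BZ$ into finite intervals and placing a
structure on each, so that the result is invariant under translation by
$n$. One period consists of the piece containing $0$, with that vertex
marked, followed by a list of pieces. Hence the number of ways is
\begin{equation}\label{equ:cyclic}
  [z^n]\frac{zZ'(z)}{1-Z(z)}=n\,[z^n]\log\frac1{1-Z(z)}.
\end{equation}

\begin{Lemma}\label{lem:periodic}
Let $g_k$ be the number of connected $k$-periodic diagrams on $\BZ$.
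Then
\[
  G(w):=\sum_{k\geq1}\frac{g_k}k\,w^k=\log\frac{T(w)-1}{wT(w)^2}.
\]
\end{Lemma}

\begin{proof}
Consider the $k$-periodic pairs $\lambda\leq\mu$ of left bracketings of
$\BZ$ with $\mu$ finite valued. By Proposition \ref{pro:connected},
$g_k$ counts those in which $\lambda$ takes the value $-\infty$. Call a
slot \emph{free} for such a pair if it lies in none of the intervals
$[\mu(j),j]$ and in none of the finite intervals $[\lambda(j),j]$.

A free slot exists. If $\lambda$ is finite valued, choose $j$ with
$j-\lambda(j)$ maximal. Then each $j'>j$ has
$\mu(j')\geq\lambda(j')>j$, so $\{j,j+1\}$ is free. Otherwise, among
the $j$ with $\lambda(j)=-\infty$, choose one with $j-\mu(j)$ maximal.
Let $j'>j$. If $\lambda(j')\leq j$, then
$\lambda(j')\leq\lambda(j)=-\infty$. If $\mu(j')\leq j$, then it follows
that $\lambda(j')=-\infty$ and $\mu(j')\leq\mu(j)$, contradicting
maximality. So again $\{j,j+1\}$ is free.

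Let $X(w)=\sum_{m\geq0}x_mw^m$, where $x_m$ counts the pairs
$\lambda\leq\mu$ of left bracketings of $\{1,\dots,m\}$ in which we
exceptionally allow $\lambda$, but not $\mu$, to take the value
$-\infty$. Cutting at the free slots decomposes both these pairs and
the periodic pairs uniquely into finite pairs with no free slot, and
such pieces can be concatenated without restriction. By
\eqref{equ:cyclic} there are $k[w^k]\log X$ periodic pairs. By the same
argument, $k[w^k]\log T$ of them have $\lambda$ finite valued. Thus
\[
  G=\log X-\log T.
\]

To compute $x_m$, add a vertex $0$ with $\lambda(0)=\mu(0)=0$ and
replace the value $-\infty$ by $0$. This shows that $x_m$ counts the
pairs $\lambda\leq\mu$ of left bracketings of $\{0,\dots,m\}$ with
$\mu(j)\geq1$ for all $j\geq1$. By Proposition \ref{pro:connected} and
\eqref{equ:convert}, these correspond to the connected diagrams $\fA$ on
$\{0,\dots,m+1\}$ with $\rho_\fA(1)=m+1$. Reflecting the chain turns
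them into the connected diagrams with $\lambda_\fA(m)=0$. So $x_m$ also
counts the pairs $\lambda\leq\mu$ on $\{0,\dots,m\}$ with
$\lambda(m)=0$.

These are exactly the intervals of $\Tam_{m+1}$ with no free slot,
because if $\lambda(m)=i>0$, then $\{i-1,i\}$ is free. Every Tamari
interval is a unique list of such pieces, so $T=1/(1-wX)$. Hence
$X=(T-1)/(wT)$, and the lemma follows.
\end{proof}

\begin{Proposition}\label{pro:tube}
With $u$ as in \eqref{equ:param}, we have
\[
  \sum_{n\geq1}\frac{c_n}n\,z^n
  =\log\frac{(1+3u)(1-u-u^2)}{(1-u^2)^2}.
\]
\end{Proposition}

\begin{proof}
By Theorem A(i), $c_n$ is the number of $n$-periodic diagrams. There
are two cases, according to Proposition \ref{pro:decomposition}.

Suppose first that all components are finite. Then the arcs have
bounded length. If there are no arcs, every slot is free. Otherwise let
$(i,j)$ be a longest arc. By Lemma \ref{lem:closed}(i) and maximality,
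$\{j,j+1\}$ is free. So the diagram is a periodic concatenation of the
pieces counted by $P$ in Remark \ref{rmk:topologies}, and any such
concatenation has finite components. By \eqref{equ:cyclic}, the number
of these diagrams is $n[z^n]\log E$.

Suppose now that there is an infinite component $B$, with $k$ vertices
in each period. Cut $\BZ$ immediately before each vertex of $B$. A piece
consists of one vertex of $B$ followed by a gap carrying an arbitrary
diagram, so the pieces have generating function $w=zE$. Mark the vertex
$0$ in its piece, and enumerate $B$ starting from that piece. Then $B$
carries an arbitrary connected $k$-periodic diagram on $\BZ$. The
generating function for this case is therefore
\[
  \sum_{k\geq1}g_k\,z\frac{dw}{dz}\,w^{k-1}=z\frac{d}{dz}G(w).
\]

Adding the two cases and using Lemma \ref{lem:periodic}, we get
\[
  \sum_{n\geq1}\frac{c_n}n\,z^n=\log E+G(w)=\log\frac{T(w)-1}{zT(w)^2}.
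\]
By \eqref{equ:T} we have $T(w)-1=u(1-u-u^2)$. Substituting this,
\eqref{equ:T} and \eqref{equ:param} gives the result.
\end{proof}

The derivative with respect to $u$ of the right hand side in
Proposition \ref{pro:tube} is
\[
  \frac3{1+3u}-\frac{1+2u}{1-u-u^2}+\frac{4u}{1-u^2}
  =\frac{(1-3u)(2+2u+3u^2+u^3)}{(1+3u)(1-u-u^2)(1-u^2)}.
\]
By \eqref{equ:param} and \eqref{equ:dz},
\[
  z\frac{du}{dz}=\frac{u(1+u)(1+3u)}{(1-3u)(1+2u)}.
\]
The product of these two expressions is the generating function stated
in Theorem C. As a function of $u$, it has no poles in $|u|\leq1/3$, and
its derivative at $1/3$ is $1584/125$. So \eqref{equ:transfer} gives the
asymptotic formula for $c_n$.

Finally, the Auslander-Reiten translation $\tau$ of $\sT_n$ shifts all
arcs by one vertex. An $n$-periodic diagram is fixed by $\tau^k$ if and
only if it is $d$-periodic for $d=\gcd(k,n)$, and there are $c_d$ such
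diagrams. By Burnside's lemma, the number of orbits is
$\frac1n\sum_{d\mid n}\phi(n/d)c_d$. This completes the proof of
Theorem C.

\end{document}
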